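\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\newcommand{\join}[3]{#1 \circledast^{#2} #3}

\begin{document}

\title{Commutators in Noncommutative Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chirvasitu and Passer proved that if $H$ is a strongly perfect group $C^*$-algebra, such as the group algebra of a nontrivial finite perfect group, then every iterated equivariant join of $H$ contains a unitary in each isotypic subspace. We give a short proof of this theorem in its full generality. A simplicial model of the join and a cell-by-cell extension argument are replaced by two explicit paths of commutators. We then recover the theorem's main consequences: the failure of index methods for the Type 1 noncommutative Borsuk-Ulam conjecture, and the cleftness of iterated joins.
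\end{abstract}

\setlength{\parskip}{.15 cm}

\section{Introduction}

The Borsuk-Ulam theorem forbids a continuous map $\bS^{n+1} \to \bS^n$ from commuting with the antipodal involutions. Since $\bS^{n+1}$ is the join of $\bS^n$ with $\bZ/2\bZ$, one may read it as saying that a join with the acting group cannot be equivariantly undone. Baum, D\k{a}browski, and Hajac proposed the following $C^*$-algebraic form of this principle.

\begin{conjecture}[Type 1, \cite{BDH}]\label{conj:type1}
If $\delta$ is a free coaction of a nontrivial compact quantum group $H$ on a unital $C^*$-algebra $A$, then no unital $*$-homomorphism $A \to \join{A}{\delta}{H}$ is equivariant.
\end{conjecture}

The conjecture holds for finite cyclic groups \cite{passer} and under a finiteness assumption on the local-triviality dimension \cite{GHTW}, while counterexamples for torsion-free profinite abelian groups have recently appeared in \cite{CD}. The positive results just mentioned rest on numerical invariants that grow along the iterated joins $E_nH$ of $H$ with itself. Chirvasitu and Passer \cite{CP} discovered that even for finite-dimensional $H$, there may be no such invariant covering all free coactions. The reason is their main theorem \cite[Theorem 3.6]{CP}: when $H = C^*_\pi(\Gamma)$ is \textit{strongly perfect}, the isotypic subspace $(E_nH)_\gamma$ contains a unitary for every $n$ and every $\gamma \in \Gamma$.

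The proof in \cite{CP}, which is the only earlier one known to us, first presents $E_nH$ as an algebra of $H^{\otimes (n+1)}$-valued functions on an $n$-simplex, with a recursively defined boundary condition for each face. Unitaries are then built over successive skeleta, and they extend across each cell because commutators vanish in the homotopy groups of a unitary group. We instead induct on $n$, asking in addition that the unitaries be connected to $1$. The inductive step consists of the two formulas in \eqref{eq:paths}. It uses only the definition of a single join, with no simplices, skeleta, or higher homotopy groups.

Several ideas are inherited. The use of perfectness to trade homogeneous unitaries for commutators is due to \cite{CP}, where it is traced to \cite[Example 3]{taghavi}. The link between paths to $1$ in $A$ and homogeneous unitaries in $\join{A}{\delta}{H}$ appears in \cite[Proposition 3.10]{CP}, which treats one join under the hypothesis that the components of the unitary group of $A$ form an abelian group. Contracting a commutator by making its two entries trivial in different places is a classical device, familiar from G.~W.~Whitehead's nilpotency theorem \cite{whitehead}. Our contribution is an inductive hypothesis that survives the join, together with the paths showing that it does.

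Section \ref{se.background} collects the definitions. Section \ref{se.type1} proves the main theorem and deduces that no weak index exists. Section \ref{se.cleft} gives an elementary proof of the characterization in \cite{CP} of the finite groups whose iterated joins are cleft.

\section{Background and Notation}\label{se.background}

Tensor products are minimal, paths are norm-continuous and parametrized by $[0,1]$, and $[x,y] := xyx^{-1}y^{-1}$. A unitary is \textit{null-homotopic} if a path of unitaries connects it to $1$.

Throughout, $\Gamma$ is a discrete group and $H = C^*_\pi(\Gamma)$ is a $C^*$-completion of $\bC\Gamma$ to which the comultiplication $\Delta(\gamma) = \gamma \otimes \gamma$ extends. A \textit{coaction} of $H$ on a unital $C^*$-algebra $A$ is an injective unital $*$-homomorphism $\delta: A \to A \otimes H$ such that $(\delta \otimes \id)\delta = (\id \otimes \Delta)\delta$ and $\delta(A)(1 \otimes H)$ has dense span in $A \otimes H$. It is \textit{free} if $(A \otimes 1)\delta(A)$ also has dense span. The \textit{isotypic subspaces}
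\[
A_\gamma := \{a \in A : \delta(a) = a \otimes \gamma\}, \qquad \gamma \in \Gamma,
\]
satisfy $A_\alpha A_\beta \subseteq A_{\alpha\beta}$.

The \textit{equivariant join} of \cite{BDH, DHH}, with the interval oriented as in \cite{CP}, is
\begin{equation}\label{eq:join}
\join{A}{\delta}{H} := \{f \in C([0,1], A \otimes H) : f(0) \in \delta(A), \ f(1) \in \bC \otimes H\}.
\end{equation}
It carries the coaction $\delta_\Delta$ that applies $\id \otimes \Delta$ to each value $f(t)$, and $\delta_\Delta$ is free when $\delta$ is. In particular, an element of the join that has the form $f(t) = x_t \otimes \gamma$ belongs to the $\gamma$-isotypic subspace. The iterated joins are defined by $(E_0H, \Delta_0) := (H, \Delta)$ and
\[
(E_{n+1}H, \Delta_{n+1}) := \left(\join{E_nH}{\Delta_n}{H}, \ (\Delta_n)_\Delta\right).
\]

\section{Type 1 and Perfect Groups}\label{se.type1}

We work with the same hypothesis as \cite{CP}.

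\begin{definition}[{\cite[Definition 3.5]{CP}}]
The completion $H = C^*_\pi(\Gamma)$ is \textit{strongly perfect} if $\Gamma$ is a nontrivial perfect group and each $\gamma \in \Gamma$ is a null-homotopic unitary of $H$.
\end{definition}

The last condition is automatic for finite $\Gamma$, as a unitary with finite spectrum has a logarithm. Thus $\bC A_5$ is an example. The following is \cite[Theorem 3.6]{CP}, with the word ``null-homotopic'' added to carry the induction.

\begin{theorem}\label{thm:main}
If $H = C^*_\pi(\Gamma)$ is strongly perfect, then $(E_nH)_\gamma$ contains a null-homotopic unitary of $E_nH$ for all $n \geq 0$ and all $\gamma \in \Gamma$.
\end{theorem}

\begin{proof}
For $n = 0$, take $\gamma$ itself. Assume the claim for $A = E_nH$, with coaction $\delta = \Delta_n$. Products of null-homotopic unitaries are null-homotopic and $\Gamma$ is perfect, so it suffices to treat $\gamma = [\alpha, \beta]$ in $E_{n+1}H = \join{A}{\delta}{H}$. Choose paths of unitaries $u_t, v_t \in A$ and $h_t \in H$, all equal to $1$ at $t = 1$, with
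\[
u_0 \in A_\alpha, \qquad v_0 \in A_\beta, \qquad h_0 = \beta.
\]
For $s, t \in [0,1]$, define unitaries of $A \otimes H$ by
\begin{equation}\label{eq:paths}
f_s(t) := [\,\delta(u_0), \ v_t \otimes h_{st}\,], \qquad\qquad g_s(t) := [\,\delta(u_s), \ v_t \otimes h_t\,].
\end{equation}
Both are jointly continuous in $(s,t)$. Since $\delta(u_0) = u_0 \otimes \alpha$ and $v_0 \otimes h_0 = \delta(v_0)$, their boundary values are
\begin{align*}
f_s(0) &= \delta([u_0, v_0]), & g_s(0) &= \delta([u_s, v_0]), \\
f_s(1) &= 1 \otimes [\alpha, h_s], & g_s(1) &= 1.
\end{align*}
Hence $s \mapsto f_s$ and $s \mapsto g_s$ are paths of unitaries in $\join{A}{\delta}{H}$. The first starts at $f_0(t) = [u_0, v_t] \otimes \gamma$, which lies in the $\gamma$-isotypic subspace. As $f_1 = g_0$ and $g_1 = 1$, the unitary $f_0$ is null-homotopic.
\end{proof}

\begin{remark}
The order of the two moves matters. Contracting the entry $\delta(u_0)$ at once could violate the boundary condition at $t = 1$. The path $f_s$ first makes the other entry equal to $1$ at that endpoint, without disturbing $t = 0$, and after this the first entry may move freely in $\delta(A)$.
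\end{remark}

The inductive step applies to any coaction $(A, \delta)$ of a strongly perfect $H$: having a null-homotopic unitary in every isotypic subspace is a property that passes from $A$ to $\join{A}{\delta}{H}$.

We now turn to Conjecture \ref{conj:type1}, beginning with the class of invariants singled out in \cite{CP}.

\begin{definition}[{\cite[Definition 3.1]{CP}}]
Let $\mathcal{C}$ be a class of free coactions of $H$ that contains $E_nH$ for all $n \geq N$. A \textit{weak index} on $\mathcal{C}$ assigns a real number $\ind(A)$ to each member, in such a way that the sequence $(\ind(E_nH))_{n \geq N}$ is unbounded above, and $\ind(B) \leq \ind(A)$ whenever there is an equivariant unital $*$-homomorphism $A \to B$ between members.
\end{definition}

The deduction below follows \cite{CP} and is included for completeness.

\begin{corollary}[{\cite[Corollaries 3.7 and 3.8]{CP}}]
Suppose the full group $C^*$-algebra $H = C^*(\Gamma)$ is strongly perfect, and let $F_X$ be the free group on a generating set $X$ of $\Gamma$. Then $A = C^*(F_X)$ has a free coaction of $H$ for which equivariant unital $*$-homomorphisms $A \to E_nH$ exist for all $n$. No class containing this coaction, and in particular not the class of all free coactions of $H$, admits a weak index.
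\end{corollary}

\begin{proof}
For $w \in F_X$, let $U_w \in A$ be the corresponding unitary and $\overline{w}$ the image of $w$ in $\Gamma$. The universal property of $A$ yields a coassociative unital $*$-homomorphism $\delta(U_w) = U_w \otimes \overline{w}$. It is injective, with left inverse $\id \otimes \varepsilon$ for the trivial representation $\varepsilon$ of $\Gamma$. Since $w \mapsto \overline{w}$ is onto, the identities
\[
\delta(U_w)(1 \otimes \overline{w}^{\,-1}\gamma) = U_w \otimes \gamma, \qquad (aU_w^* \otimes 1)\,\delta(U_w) = a \otimes \overline{w}
\]
show that $\delta$ is a free coaction.

Given $n$, send each generator $U_x$, $x \in X$, to a unitary in $(E_nH)_x$ provided by Theorem \ref{thm:main}. The resulting unital $*$-homomorphism $A \to E_nH$ is equivariant on generators, hence equivariant. A weak index would therefore satisfy $\ind(E_nH) \leq \ind(A) < \infty$ for all $n \geq N$, contradicting unboundedness.
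\end{proof}

\section{Cleftness and Characters}\label{se.cleft}

Now let $\Gamma$ be finite, so that $H = \bC\Gamma$ is a Hopf algebra with counit $\varepsilon$. An $H$-comodule algebra $A$ is \textit{cleft} if some comodule map $\phi: H \to A$ is invertible under convolution. A comodule map is just a choice of $\phi(\gamma) \in A_\gamma$ for each $\gamma$, and convolution is pointwise multiplication on $\Gamma$. Cleftness thus means that every $A_\gamma$ contains an invertible element.

Theorem \ref{thm:main} gives one direction of the next result. For the other, \cite{CP} appeals to the connectivity of joins and a theorem of Dold \cite{dold}. We take logarithms instead, in the spirit of Taghavi's Banach-algebraic approach \cite{taghavi} to the Borsuk-Ulam theorem in dimension two.

\begin{theorem}[{\cite[Theorem 4.13]{CP}}]
For a nontrivial finite group $\Gamma$ and $n \geq 2$, the join $E_n(\bC\Gamma)$ is cleft exactly when $\Gamma$ is perfect.
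\end{theorem}

\begin{proof}
If $\Gamma$ is perfect, apply Theorem \ref{thm:main}. Conversely, we show that if $(E_nH)_\gamma$ contains an invertible element, then $\chi(\gamma) = 1$ for every homomorphism $\chi: \Gamma \to \bS^1$, so that $\gamma \in [\Gamma, \Gamma]$.

Let $f \in (E_nH)_\gamma$ be invertible, and put $x_t := (\id \otimes \varepsilon)(f(t))$, a path of invertibles in $E_{n-1}H$. Applying $\id \otimes \varepsilon \otimes \id$ to $(\id \otimes \Delta)(f(t)) = f(t) \otimes \gamma$ gives $f(t) = x_t \otimes \gamma$. By \eqref{eq:join} and the identity $(\id \otimes \varepsilon)\Delta_{n-1} = \id$, we have $x_0 \in (E_{n-1}H)_\gamma$, while $x_1$ is a nonzero scalar. Thus $(E_{n-1}H)_\gamma$ meets the identity component of the invertible group. Repeating this step as needed, we obtain an element of $(E_1H)_\gamma$ in the identity component, which we again write as $f(t) = x_t \otimes \gamma$. As in any unital Banach algebra, it is a product of exponentials $f = e^{y_1} \cdots e^{y_r}$ with $y_i \in E_1H$. Set $y := y_1 + \cdots + y_r$.

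Fix $\chi$, let $m = |\Gamma|$, and for $j \in \bZ/m\bZ$ let $\chi_j$ be the character of $H$ extending $\zeta \mapsto \chi(\zeta)^j$. The continuous functions $L_{j,k}(t) := (\chi_j \otimes \chi_k)(y(t))$ satisfy
\[
\exp L_{j,k}(t) = (\chi_j \otimes \chi_k)(f(t)) = \chi_j(x_t)\,\chi(\gamma)^k.
\]
Each difference $d_{j,k} := L_{j,k+1} - L_{j,k}$ is therefore a continuous logarithm of $\chi(\gamma)$, and so it is constant in $t$. Because $y(0) \in \Delta(H)$, evaluating at $0$ shows that $d_{j,k}$ depends only on $j + k$. Because $y(1) \in \bC \otimes H$, evaluating at $1$ shows that it depends only on $k$. Hence $d_{j,k} = d_{j+k,0} = d_{0,0}$ for all $j$ and $k$. The sum $\sum_{k \in \bZ/m\bZ} d_{0,k}$ telescopes to zero, so $d_{0,0} = 0$ and $\chi(\gamma) = 1$.
\end{proof}

\end{document}
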